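\documentclass{article}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{nosep,label=\textit{\roman*})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1: #2.}\enspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
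\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\TM}{\mathsf{T}}
\newcommand{\sine}{\mathrm{sine}_\beta}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp norm resolvent and total variation convergence\\ in the soft edge to bulk transition of \(\beta\)-ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Painchaud and Paquette showed that the stochastic Airy operator, shifted to a high energy \(E\) and rescaled, converges to the stochastic sine operator in the vague topology of canonical systems. We prove for every \(\beta>0\) that the convergence holds in the norm resolvent sense, and we determine its optimal speed. Under a suitable coupling, and an isometry that is asymptotically the identity on test functions, the distance between the inverses is asymptotic to \(\frac34E^{-3/2}\) in operator norm and to an explicit multiple of \(E^{-3/4}\) in Hilbert--Schmidt norm. No coupling and no isometry gives smaller constants. We deduce this from convergence in total variation: the two spectral measures can be made equal on \((-L,L)\) with probability tending to one if and only if \(L=o(E^{3/4})\), and after unfolding they can be made equal for \(L=E^{3/2-\delta}\). The proof compares log-gases with different boundary conditions, using monotonicity and changes of variables.
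\end{abstract}

\tableofcontents

\section{Introduction}

The local statistics of large random matrices fall into a few universal families. For general \(\beta>0\), they are obtained as limits of the Gaussian \(\beta\)-ensemble, the random vector \(\alpha_1<\dots<\alpha_n\) with density proportional to
\begin{equation}\label{eq.GbE}
\exp\Bigl(-\frac{\beta n}{4}\sum_{i=1}^n\alpha_i^2\Bigr)\prod_{i<j}(\alpha_j-\alpha_i)^\beta .
\end{equation}
Its limit at the soft edge is the spectrum of a random Schr\"odinger operator \cite{RRV}, and its limit in the bulk is the spectrum of a random Dirac operator \cite{VV09,VV17}. Far from the edge, the first should resemble the second. Valk\'o and Vir\'ag proved this for the point processes \cite[Corollary~3]{VV09}. Painchaud and Paquette \cite{PP} proved it for the operators, by writing both as canonical systems.

The convergence in \cite{PP} is a weak one, and the operators act on different Hilbert spaces. In \cite[Appendix~B.2]{PP}, the authors ask whether these spaces can be mapped isometrically into a single one in which the resolvents converge, for instance in norm. We show that they can, and we find the smallest possible error, including its leading constant.

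\paragraph{Airy and sine operators.}
The stochastic Airy operator is \(\cH_\beta=-\partial_t^2+t+\frac{2}{\sqrt\beta}B'(t)\) on \(L^2(0,\infty)\), with a Dirichlet condition at \(0\), where \(B\) is a standard Brownian motion. We denote its eigenvalues by \(\Lambda_1<\Lambda_2<\cdots\), and we study \(\cH_{\beta,E}=2\sqrt E(\cH_\beta-E)\) as \(E\to\infty\).

Let \(\mathcal B\) be a hyperbolic Brownian motion of variance \(4/\beta\) in the upper half-plane, started at \(i\). For \(t\in[0,1)\), write \(\mathcal B(-\log(1-t))=\mathsf x+i\mathsf y\) and set
\[
H(t)=\frac1{2\mathsf y}\begin{pmatrix}1&-\mathsf x\\-\mathsf x&\mathsf x^2+\mathsf y^2\end{pmatrix},
\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The stochastic sine operator is \(\cS u=-H^{-1}Ju'\) on the space \(L^2_H\) with squared norm \(\int u^*Hu\). Its boundary conditions are \(u(0)\parallel(1,0)\) and, if \(\beta>2\), \(u(1)\parallel(\mathcal B(\infty),1)\). Its spectrum is the stationary \(\sine\) process, of intensity \(1/2\pi\).

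\paragraph{Canonical system embedding.}
Let \(\mathrm f\) and \(\mathrm g\) solve \(\cH_{\beta,E}f=0\) with \(\mathrm f(0)=\mathrm g'(0)=1\) and \(\mathrm f'(0)=\mathrm g(0)=0\). Let \(\eta_E\) be the deterministic time change of \cite[Theorem~1.2]{PP}, which maps an interval containing \([0,1)\) onto \([0,\infty)\), and set
\[
H_E=\frac{\eta_E'}{2\sqrt E}\begin{pmatrix}\sqrt E\,\mathrm g^2&\mathrm{fg}\\\mathrm{fg}&\mathrm f^2/\sqrt E\end{pmatrix}\circ\eta_E .
\]
The canonical system \(Ju'=-zH_Eu\) with \(u(0)\parallel(1,0)\) defines a self-adjoint operator \(\cA_E\) on \(L^2_{H_E}\), which is unitarily equivalent to \(\cH_{\beta,E}\). We write \(\TM_E\), \(m_E\) and \(\mu_E\) for its transfer matrix, Weyl--Titchmarsh function and spectral measure, and \(\TM\), \(m\) and \(\mu\) for those of the sine system. The main results of \cite{PP} say that \((H_E,\TM_E,m_E,\mu_E)\) converges in law to \((H,\TM,m,\mu)\); see Theorem~\ref{thm.PP}.

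To state our first result, let \(\|\cdot\|_p\) be the Schatten norm, so that \(p=2\) gives the Hilbert--Schmidt norm and \(p=\infty\) the operator norm. Set \(M=\frac43E^{3/2}\) and \(c_p=(2\pi)^{-1/p}\|\Delta\|_{L^p(\R)}\), where
\[
\Delta(s)=\frac1{|s|}\quad\text{for }s<-1,
\qquad
\Delta(s)=\frac{2v+1}{3(v+1)(v^2+v+1)}\quad\text{for }s=v^3-1\ge-1 .
\]

\begin{theorem}\label{thm.main}
Let \(\beta>0\). There are couplings of \(\cA_E\) with \(\cS\) and linear isometries \(U_E\colon L^2_{H_E}\to L^2_H\) such that the following limits hold in probability as \(E\to\infty\).
\begin{enumerate}
\item For every \(p\in(\frac32,\infty]\),
\[
M^{1-1/p}\,\bigl\|U_E\cA_E^{-1}U_E^*-\cS^{-1}\bigr\|_p\to c_p .
\]
Moreover, for \(z\notin\R\), the norm of \(U_E(\cA_E-z)^{-1}U_E^*-(\cS-z)^{-1}\) is at most \(|z/\Im z|^2\) times that of \(U_E\cA_E^{-1}U_E^*-\cS^{-1}\).
\item \((H_E,\TM_E,m_E,\mu_E)\to(H,\TM,m,\mu)\) in the topologies of Theorem~\ref{thm.PP}, and \(U_E\varphi\to\varphi\) in \(L^2_H\) for every continuous compactly supported \(\varphi\colon[0,1)\to\C^2\).
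\end{enumerate}
The first limit is optimal: for arbitrary couplings, arbitrary isometries \(V_E\), any \(p\in(\frac32,\infty]\) and any \(\delta>0\),
\begin{equation}\label{eq.lower}
\PP\Bigl[M^{1-1/p}\,\bigl\|V_E\cA_E^{-1}V_E^*-\cS^{-1}\bigr\|_p\ge c_p-\delta\Bigr]\to1 .
\end{equation}
\end{theorem}

\begin{remark}
We have \(c_\infty=1\) and \(\int\Delta^2=1+\frac13\int_0^\infty\bigl(\frac1{v+1}+\frac{v-1}{v^2+v+1}\bigr)^2\dd v=\frac23+\frac{4\pi}{9\sqrt3}\). Hence, for every \(\beta\),
\[
\bigl\|U_E\cA_E^{-1}U_E^*-\cS^{-1}\bigr\|_\infty\sim\frac34E^{-3/2},
\qquad
\bigl\|U_E\cA_E^{-1}U_E^*-\cS^{-1}\bigr\|_2^2\sim\Bigl(\frac1{4\pi}+\frac1{6\sqrt3}\Bigr)E^{-3/2}.
\]
The range of \(p\) cannot be enlarged, because \(\|\cA_E^{-1}\|_{3/2}=\infty\) while \(\|\cS^{-1}\|_{3/2}<\infty\) (see Corollary~\ref{cor.weyl}).
\end{remark}

Theorem~\ref{thm.main} follows from the fact that the spectral measures can be made to agree exactly on long intervals. For two random measures or point processes, let \(d_L\) be the total variation distance between the laws of their restrictions to \((-L,L)\). Write \(\langle u\rangle^a=\operatorname{sgn}(u)|u|^a\), and define the unfolding map
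\[
\tau_E(z)=M\Bigl(\Bigl\langle1+\frac{2z}{3M}\Bigr\rangle^{3/2}-1\Bigr)=z+\frac{z^2}{6M}+O\Bigl(\frac{|z|^3}{M^2}\Bigr).
\]
It sends the eigenvalue \(2\sqrt E(\Lambda_j-E)\) to \(\frac43\langle\Lambda_j\rangle^{3/2}-M\).

\begin{theorem}\label{thm.TV}
Let \(\beta>0\).
\begin{enumerate}
\item For every \(\delta>0\) there is a \(c>0\) such that \(d_L\bigl((\tau_E)_*\mu_E,\mu\bigr)\le E^{-c}\) for all large \(E\) and all \(L\le E^{3/2-\delta}\).
\item There are \(C,c>0\) such that \(d_L(\mu_E,\mu)\le CL^2E^{-3/2}+E^{-c}\) for all large \(E\) and all \(L\).
\item \(d_{L_E}(\mu_E,\mu)\to0\) if and only if \(L_E=o(E^{3/4})\). If \(L_E/E^{3/4}\to\infty\), then \(d_{L_E}(\mu_E,\mu)\to1\).
\end{enumerate}
The same holds for the eigenvalue point processes.
\end{theorem}

The exponent \(3/2\) in \textit{i}) is the largest possible, since \(\cA_E\) has only about \(M/2\pi\) negative eigenvalues. We obtain \textit{i}) from an estimate for \eqref{eq.GbE} that is uniform from the bulk to the edge. Let \(\varrho(t)=\frac1{2\pi}\sqrt{(4-t^2)_+}\). For \(e\in(-2,0]\), let \(X_{n,e}\) be the point process formed by the numbers \(n\int_e^{\alpha_i}\varrho\), and set \(N=n(e+2)^{3/2}\).

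\begin{theorem}\label{thm.finite}
For all \(\beta,\delta>0\) there are \(c,N_0>0\) such that \(d_{N^{1-\delta}}\bigl(X_{n,e},\frac1{2\pi}\sine\bigr)\le N^{-c}\) whenever \(N\ge N_0\).
\end{theorem}

\subsection*{Discussion and related work}

\paragraph{Related work on operator convergence.}
The closest result is \cite{PP}, where resolvents converge only after being applied to a fixed test function. Painchaud \cite{Pai} proved the analogous canonical system limit from the hard edge to the bulk. Norm resolvent convergence is known from the hard edge to the soft edge \cite{DLV}, while it fails for the embedding used in a related high-energy limit \cite[Theorem~1.6]{DL}. Valk\'o and Vir\'ag \cite{VV20} coupled the circular \(\beta\)-ensemble to the sine operator with squared Hilbert--Schmidt error \(O(\log^6n/n)\). Kwak \cite{Kwak} recently found the exact order of this error for specific couplings of the Gaussian, Laguerre and circular ensembles with their limits. Those results compare finite matrices with limit operators. To our knowledge, neither norm resolvent nor total variation convergence was known from the soft edge to the bulk for general \(\beta\).

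\paragraph{Related work on log-gases.}
Comparing local Gibbs measures with different boundary conditions is the approach to universality of \cite{BEY,EY}; fixed-energy universality is proved in \cite{Shc,LSY}. The Gibbs description of \(\sine\) is due to \cite{DHLM}, and recent uniqueness theorems include \cite{Ass,BH}. Total variation comparisons for the circular unitary ensemble appear in \cite{MM}.

Several of our tools are borrowed. The change of variables follows \cite{Joh,Shc,BFG}. Trapping a system between two monotone comparisons is a method used for tilings, for example in \cite{Agg}. The slowly varying shift in Section~\ref{sec.TV} is that of the Mermin--Wagner argument \cite{Pf}. The counting estimates of Section~\ref{sec.GbE} are routine consequences of \cite{BMP}; see \cite{NV,BSZ} for related bounds.

\paragraph{Remarks on the scope.}
Our proof passes through \eqref{eq.GbE}, so it is not the intrinsic proof that \cite{PP} also asks for. We do not optimize the exponents \(c\), and we give no rate in part \textit{ii}) of Theorem~\ref{thm.main}, which is the only part that uses the convergence theorem of \cite{PP}.

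\subsection*{Outline of proof and organization of the paper}

\paragraph{Proof strategy.}
The spectral weights of both operators are independent and have the same law, so only the eigenvalues need to be compared. Given the points outside a large window, the points inside form a log-gas. This gas is monotone in its boundary condition. Moreover, moving all points by a function that is harmonic for the half-Laplacian changes essentially nothing but the boundary condition. Together, these two facts show that near the center of the window the boundary condition acts only as a translation, up to a small displacement. Resampling a smaller window removes that displacement.

It remains to remove the translation. Integer translations have no effect, since they amount to relabeling the points. The dependence on the translation is close to an entire function of slow growth, so interpolation shows that real translations have no effect either. Once the unfolded spectra agree, the norms in Theorem~\ref{thm.main} are Riemann sums.

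\paragraph{Organization of the paper.}
Section~\ref{sec.survey} states the results that we quote. Sections~\ref{sec.regular} and~\ref{sec.coupling} compare log-gases with fixed boundary conditions, and Section~\ref{sec.GbE} verifies their hypotheses for \eqref{eq.GbE}. Theorems~\ref{thm.finite} and~\ref{thm.TV} are proved in Section~\ref{sec.TV}, and Theorem~\ref{thm.main} in Section~\ref{sec.resolvent}.

\paragraph{Notation and conventions.}
Constants \(C,c>0\) may change from line to line. They depend only on \(\beta\) and on fixed parameters such as \(\varepsilon\) and \(K\) below. Maps of \(\R\) act on vectors coordinatewise. We fix a smooth function \(\zeta\) supported in \([-2,2]\) and equal to \(1\) on \([-1,1]\). We also fix a smooth even probability density \(\theta\) supported in \([-1,1]\), and write \(\theta_h=h^{-1}\theta(\cdot/h)\). Total variation distance is lower semicontinuous under convergence in law, which we use to pass to limits.

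\section{Survey of the results we use}\label{sec.survey}

\subsection{Canonical systems}

For a system \(Ju'=-zHu\), the transfer matrix is the matrix solution equal to the identity at \(0\). The Weyl--Titchmarsh function is \(u_1(0)/u_2(0)\), where \(u\) satisfies the boundary or integrability condition at the right endpoint. The spectral measure is the measure in its Herglotz representation. If the spectrum is discrete, an eigenvalue \(\lambda\) has weight \(\Gamma=\mu(\{\lambda\})\) and normalized eigenfunction \(\sqrt\Gamma\,\TM(\cdot,\lambda)\binom10\). We refer to \cite{Rem} for this theory.

\begin{theorem}\label{thm.PP}
Let \(\mathcal I=[0,1)\) if \(\beta\le2\) and \(\mathcal I=[0,1]\) if \(\beta>2\).
\begin{enumerate}
\item \cite[Sections~6 and~7]{PP} As \(E\to\infty\), \((H_E,\TM_E,m_E,\mu_E)\) converges in law to \((H,\TM,m,\mu)\). The convergence is vague on \(\mathcal I\) for the coefficient matrices, locally uniform on \(\mathcal I\times\C\) for the transfer matrices, locally uniform in the upper half-plane for the Weyl--Titchmarsh functions, and vague for the measures. These are separable metric topologies.
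\item \cite[Corollary~D.2]{PP}, \cite[Proposition~3]{VV23} The weights of both \(\mu_E\) and \(\mu\) are independent Gamma variables of shape \(\beta/2\) and mean \(2\), independent of the eigenvalues.
\end{enumerate}
\end{theorem}

We also need de Branges's uniqueness theorem \cite[Chapter~5]{Rem}: the Weyl--Titchmarsh function determines the coefficient matrix up to a time change. Here a boundary condition at the right endpoint is encoded by appending a half-line on which the matrix is constant of rank one. The spectral measure determines \(m\) up to a term \(a+bz\) with \(a,b\) real. Adding \(a\) replaces \(H\) by \(G^{\mathsf T}HG\) with \(G=\bigl(\begin{smallmatrix}1&-a\\0&1\end{smallmatrix}\bigr)\). Adding \(bz\) with \(b>0\) inserts an initial interval on which the matrix has rank one.

\subsection{The Gaussian \texorpdfstring{\(\beta\)}{beta}-ensemble}

Let \(\omega=\sum_i\delta_{\alpha_i}-n\varrho(t)\dd t\) and \(G(z)=\int(t-z)^{-1}\dd\omega(t)\). By the local law of Bourgade, Mody and Pain \cite[Theorem~1.1]{BMP}, there is an \(\tilde\eta>0\) such that, for all \(q\ge1\) and \(n\ge1\),
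\begin{equation}\label{eq.BMP}
\bigl(\EE|G(z)|^q\bigr)^{1/q}\le\frac{C_q}{|\Im z|}
\qquad\text{if }|\Re z|\le2\text{ and }0<|\Im z|\le\tilde\eta .
\end{equation}
As \(n\to\infty\), the process \(\{2n\alpha_i\}\) converges in law to \(\sine\) \cite{VV09}, and \((n^{2/3}(\alpha_i+2))_{i\le k}\) converges in law to \((\Lambda_i)_{i\le k}\) for each \(k\) \cite{RRV}. Consequently,
\begin{equation}\label{eq.limits}
2\pi X_{n,0}\to\sine
\qquad\text{and}\qquad
2\pi X_{n,-2+En^{-2/3}}\to\tau_E(\operatorname{spec}\cA_E)
\end{equation}
in law, the second on \((-M,\infty)\). In the second case \(N=E^{3/2}\).

Finally, we use Lebl\'e's central limit theorem \cite{Leb}. If \(\varphi\) is smooth and compactly supported and \(\{\lambda_k\}\) is \(\sine\), then \(\sum_k\varphi(\lambda_k/L)-\frac L{2\pi}\int\varphi\) converges in law to a centered Gaussian variable as \(L\to\infty\).

\subsection{Monotonicity, the half-Laplacian and Schatten norms}

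The Holley--Preston theorem \cite{Pre,KR} concerns probability densities \(f\) and \(g\) on \(\R^d\) such that \(f(x\wedge x')g(x\vee x')\ge f(x)g(x')\) for all \(x,x'\). It gives a coupling of \(x\sim f\) and \(x'\sim g\) with \(x\le x'\) coordinatewise. We use the following case.

\begin{lemma}\label{lem.monotone}
Let \(f\) and \(g\) be proportional to \(\prod_{j<k}(x_k-x_j)_+^\beta\) times \(\prod_kf_k(x_k)\) and \(\prod_kg_k(x_k)\) respectively. Suppose that each of \(f_k\) and \(g_k\) is positive on an interval and zero elsewhere, that the endpoints for \(g_k\) are at least the corresponding endpoints for \(f_k\), and that \(g_k/f_k\) is nondecreasing where both are positive. Then there is a coupling with \(x\le x'\).
\end{lemma}

\begin{proof}
Each pair factor satisfies the required inequality, being a log-concave function of \(x_k-x_j\). For the other factors we need \(f_k(t)g_k(s)\ge f_k(s)g_k(t)\) for \(t<s\), away from the endpoints. If the right side is positive, then \(s\) and \(t\) lie in both intervals, and the monotonicity of the ratio applies.
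\end{proof}

Let \(\cL=\pi(-\partial^2)^{1/2}\), so that \(\cL\psi(s)=\mathrm{p.v.}\int\frac{\psi'(t)}{s-t}\dd t\), and let \(\cE(\psi)=\int\psi\,\cL\psi\ge0\). The operator \(\cL\) commutes with convolutions, and \(\cE\) is invariant under dilations. The function equal to \((a^2-t^2)^{-1/2}\) on \((-a,a)\) and to zero elsewhere is annihilated by \(\cL\) on \((-a,a)\), since its Hilbert transform vanishes there. Riesz's Poisson kernel \cite{BGR} is
\[
P_a(s,t)=\frac1\pi\sqrt{\frac{a^2-s^2}{t^2-a^2}}\,\frac1{|t-s|},\qquad|s|<a<|t| .
\]
It is a probability density in \(t\). If \(v\) is bounded and \(v(s)=\int_{|t|>a}P_a(s,t)v(t)\dd t\) for \(|s|<a\), then \(\cL v=0\) on \((-a,a)\) in the sense of distributions.

For a compact self-adjoint operator, list the positive eigenvalues in decreasing order and the negative ones in increasing order, and pad both lists with zeros. Mirsky's inequality says that the Schatten \(p\)-distance between two such operators is at least the \(\ell^p\)-distance between their lists. See \cite[Chapters~III and~IV]{Bha} for matrices; the general case follows by finite-rank approximation.

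\section{Regular log-gases and their changes of variables}\label{sec.regular}

Fix \(\varepsilon\in(0,\frac1{500}]\) and let \(R\) be a large integer. We use the scales
\[
A=R^\varepsilon,\quad\ell=\lfloor R^{3/4}\rfloor,\quad w=\lfloor R^{9/10}\rfloor,\quad L_0=RA^{-20},\quad L_1=RA^{-16},\quad r=\lfloor RA^{-10}\rfloor,
\]
which are listed in increasing order. An index \(k\) is \emph{interior} if \(|k|\le r\) and \emph{exterior} if \(r<|k|\le R\). Let \(I_k=[k-\frac12,k+\frac12)\) and \(I=\bigcup_{|k|\le R}I_k\). For an increasing vector \(x=(x_k)_{|k|\le R}\), set \(\nu_x=\sum_k\delta_{x_k}-\mathbf 1_I\dd t\) and
\[
\cW(x)=\frac12\iint_{s\ne t}\log|s-t|\dd\nu_x\dd\nu_x
=\sum_{j<k}\log(x_k-x_j)-\sum_kb(x_k)+\text{constant},
\]
where \(b(s)=\int_I\log|s-t|\dd t\). We put \(\cW=-\infty\) on vectors that are not increasing. We write \((x,y)\) for the vector with interior part \(x\) and exterior part \(y\). Let \(\sB(h)\) be the set of increasing interior vectors with \(|x_k-k|\le h\) for all \(k\).

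\begin{definition}\label{def.regular}
Let \(y\) be an increasing exterior vector with \(|y_k-k|\le A\) for all \(k\). A probability measure \(Q\) on interior vectors \(x\) such that \((x,y)\) is increasing is \emph{regular with exterior \(y\)} if
\begin{enumerate}
\item \(Q(\sB(A))\ge1-A^{-6}\),
\item on \(\sB(A^2)\), \(Q\) has a density proportional to \(\exp\bigl(\beta\cW(x,y)+\epsilon(x)\bigr)\), with \(|\epsilon(x)|\le A^{-6}\).
\end{enumerate}
\end{definition}

We use two elementary facts repeatedly. First, let \((x_k)\) be increasing and indexed by consecutive integers, with \(|x_k-k|\le h\) and \(h\ge1\). Then \(\sum_k(\delta_{x_k}-\mathbf 1_{I_k}\dd t)\) has total mass zero, and its distribution function is bounded by \(2h\). Integrals against it can therefore be bounded by integrating by parts in each variable. In particular, over such vectors with all points in an interval \(\mathcal J\),
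\begin{equation}\label{eq.osc}
\operatorname{osc}\sum_kf(x_k)\le4h\int_{\mathcal J}|f'| .
\end{equation}
Second, if two probability measures have densities on a set \(D\) whose logarithmic ratio has oscillation at most \(\eta\) there, then
\begin{equation}\label{eq.TVfact}
\dTV(P,Q)\le P(D^c)+Q(D^c)+\eta .
\end{equation}

\begin{lemma}\label{lem.change}
Let \(\psi\) be smooth and supported in \([-\frac23R,\frac23R]\), with \(\|\psi^{(j)}\|_\infty\le KA\ell^{-j}\) for \(0\le j\le3\). Set \(S=\id-\psi\) and \(\Phi(s)=\int\log|s-t|\psi'(t)\dd t\), so that \(\Phi'=\cL\psi\). If \(x=(x_k)_{|k|\le R}\) is increasing and \(|x_k-k|\le2A^2\) for all \(k\), then
\begin{align*}
\cW(Sx)&=\cW(x)+\int\Phi\dd\nu_x-\tfrac12\cE(\psi)+O(A^{-7}),\\
\sum_{|k|\le r}\log S'(x_k)&=\psi(-r)-\psi(r)+O(A^{-7}).
\end{align*}
\end{lemma}

\begin{proof}
For large \(R\), \(S\) is an increasing diffeomorphism that preserves \(I\). We have
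\[
\log S'(x_k)=-\int_{I_k}\psi'+O(A^3\ell^{-2}),
\]
and \(RA^3\ell^{-2}=O(A^{-7})\). Summing gives the second formula. It also shows that the sum over all \(|k|\le R\) is \(O(A^{-7})\).

The measure \(\nu_{Sx}\) is the image under \(S\) of \(\tilde\nu=\nu_x+\psi'\dd t\). With \(g(s,t)=\log\frac{S(s)-S(t)}{s-t}\), it follows that
\[
\cW(Sx)=\frac12\iint_{s\ne t}\log|s-t|\dd\tilde\nu\dd\tilde\nu+\frac12\iint g\dd\tilde\nu\dd\tilde\nu-\frac12\sum_{|k|\le R}\log S'(x_k).
\]
The first term equals \(\cW(x)+\int\Phi\dd\nu_x+\frac12\int\Phi\psi'\), and \(\int\Phi\psi'=-\cE(\psi)\). For the second, write \(e^{g}=1-\int_0^1\psi'(us+(1-u)t)\dd u\), which gives \(|\partial_s\partial_tg|\le CA\ell^{-3}\). The distribution function of \(\tilde\nu\) is \(O(A^2)\) and is supported in \([-2R,2R]\). Hence the second term is \(O(A^5R^2\ell^{-3})=O(A^{-7})\).
\end{proof}

A first consequence is that probabilities depend almost analytically on the amplitude of a deformation.

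\begin{lemma}\label{lem.entire}
Let \(Q\) be regular. Let \(\psi\) be smooth and supported in \([-r/2,r/2]\), with \(\|\psi^{(j)}\|_\infty\le K\ell^{-j}\) for \(0\le j\le3\), and set \(T_s=(\id-s\psi)^{-1}\). For every Borel set \(D\) of interior vectors there is an entire function \(f\), real on \(\R\), such that for real \(|s|\le10A\) and all real \(t\),
\[
|f(s)-Q(T_sx\in D)|\le CA^{-6}
\qquad\text{and}\qquad
|f(s+it)|\le Ce^{\beta\cE(\psi)t^2/2}.
\]
\end{lemma}

\begin{proof}
Let \(y\) be the exterior of \(Q\), which every \(T_s\) fixes. Put \(\sB=\sB(A^2/2)\) and \(Y(x)=\int\Phi\dd\nu_{(x,y)}\), and define
\[
f(s)=\int_{D\cap\sB}\exp\Bigl(\beta sY-\frac\beta2s^2\cE(\psi)\Bigr)\dd Q .
\]
This is entire because \(Y\) is bounded on \(\sB\). For real \(|s|\le10A\) we have \(T_s^{-1}\sB\subset\sB(A^2)\) and \(T_s\sB(A)\subset\sB\). By the first inclusion and Lemma~\ref{lem.change} applied to \(s\psi\), the density of \((T_s)_*Q\) with respect to \(Q\) on \(\sB\) is the above integrand times \(1+O(A^{-6})\). By the second, \((T_s)_*Q(\sB^c)\le A^{-6}\). This proves the first estimate. The second follows from \(|f(s+it)|\le e^{\beta\cE(\psi)t^2/2}f(s)\).
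\end{proof}

\section{A coupling between two regular log-gases}\label{sec.coupling}

In this section we show that, near the origin, a regular measure depends on its exterior only through one number. Let \(a=r+2\ell+\frac12\). Set \(\varpi_k=\int_{I_k}P_a(0,t)\dd t\) for \(a<|k|\le R/2\), and \(\varpi_k=0\) otherwise. Since \(P_a(0,t)\) is decreasing in \(|t|\), its explicit form gives
\begin{equation}\label{eq.weights}
0\le1-\sum_k\varpi_k\le CA^{-10}
\qquad\text{and}\qquad
\sum_k|\varpi_{k+1}-\varpi_k|\le Cr^{-1/2}.
\end{equation}
For an exterior \(y\), define \(\xi(y)=\sum_k\varpi_k(y_k-k)\in[-A,A]\).

\begin{proposition}\label{prop.compare}
Let \(P\) and \(Q\) be regular with exteriors \(y\) and \(y'\), and let \(s_0=\xi(y)-\xi(y')\). If \(x\sim P\) and \(x'\sim Q\), then the point processes \(\{x_k\}\) and \(\{x'_k+s_0\}\) satisfy \(d_{L_0}\bigl(\{x_k\},\{x_k'+s_0\}\bigr)\le C/A\).
\end{proposition}

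\subsection{Making the points close}

\begin{lemma}\label{lem.close}
In the setting of the proposition, there is a coupling such that, with \(\Omega=\{x,x'\in\sB(A)\}\),
\[
\EE\bigl[|x_k-x_k'-s_0|\mathbf 1_\Omega\bigr]\le CA^{-5}\qquad\text{for all }|k|\le L_1 .
\]
\end{lemma}

\begin{proof}
We trap \(x\) between two deformations of \(x'\) that almost agree near the origin.

\step{1}{Construction of the barriers}
Define \(v=y_k-y_k'\) on \(I_k\) for \(a<|k|\le R/2\), and \(v=0\) on \(I_k\) for \(|k|>R/2\). Extend \(v\) to \((-a,a)\) by the Poisson kernel. Then \(|v|\le2A\) and \(v(0)=s_0\). Also \(|v'|\le CA/r\) on \([-a/2,a/2]\), because \(|\partial_sP_a(s,t)|\le CP_a(0,t)/a\) there. Let \(\psi_0=v*\theta_\ell\).

Next let \(a_1=r+4w\). Let \(\chi\) be the convolution of \(\theta_w\) with the function equal to
\[
4A\sqrt{12wa_1}\,(a_1^2-t^2)^{-1/2}\quad\text{on }(-a_1,a_1)
\]
and to zero elsewhere. This function has integral at most \(CAw\) over any interval of length \(2w\), so \(\|\chi^{(j)}\|_\infty\le CAw^{-j}\) for \(j\le3\). Moreover \(\chi\ge0\), and
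\[
\chi\ge4A\quad\text{for }r-w\le|t|\le r+2w,
\qquad
\chi\le CA\sqrt{w/r}\le CA^{-19}\quad\text{for }|t|\le r/2 .
\]
The functions \(\psi_\pm=\psi_0\pm\chi\) satisfy the hypotheses of Lemma~\ref{lem.change}, and \(\cL\psi_\pm=0\) on \((-r-\ell,r+\ell)\). Let \(T_\pm=(\id-\psi_\pm)^{-1}\). Since \(T_\pm(t)=t+\psi_\pm(T_\pm(t))\) and \(AL_1/r\le CA^{-5}\),
\begin{equation}\label{eq.center}
T_\pm(t)=t+s_0+O(A^{-5})\qquad\text{for }|t|\le2L_1 .
\end{equation}

\step{2}{Comparison of the exterior forces}
Let \(z=T_+y'\), so that \(|z_i-i|\le CA\) and \(z_i-y_i=\psi_+(z_i)-(y_i-y_i')\). For \(r<|i|\le r+w\), we have \(\psi_+(z_i)\ge4A-2A\), and therefore \(z_i\ge y_i\). We claim that, for a constant \(C_1\) and all \(t\in(z_{-r-1},y_{r+1})\),
\begin{equation}\label{eq.force}
\sum_{r<|i|\le R}\Bigl(\frac1{t-z_i}-\frac1{t-y_i}\Bigr)=\sum_{r<|i|\le R}\frac{z_i-y_i}{(t-z_i)(t-y_i)}\ge-\frac{C_1A}{R}.
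\end{equation}
All denominators on the right are positive, so the terms with \(|i|\le r+w\) are nonnegative. For the other terms, \(|t-i|\ge w/2\), and for \(s\in I_i\) we have
\[
\psi_+(z_i)\ge\psi_0(s)-\frac{CA^2}{\ell}
\qquad\text{and}\qquad
\frac1{(t-z_i)(t-y_i)}=\frac{1+O(A/w)}{(t-s)^2}.
\]
Let \(\kappa(s)=(t-s)^{-2}\) on the union of the \(I_i\) with \(r+w<|i|\le R\), and \(\kappa=0\) elsewhere. The sum in \eqref{eq.force} is then at least
\[
\int\kappa\,(\psi_0-v)-\frac{CA^2}{\ell w}-\frac{CA}{R}.
\]
The last term accounts for the indices \(|i|>R/2\), where \(v\) differs from \(y_i-y_i'\). The function \(\kappa\) has total variation at most \(Cw^{-2}\), so
\[
\Bigl|\int\kappa\,(\psi_0-v)\Bigr|=\Bigl|\int v\,(\kappa*\theta_\ell-\kappa)\Bigr|\le CA\ell w^{-2}.
\]
Both \(\ell w^{-2}\) and \(A/(\ell w)\) are \(O(1/R)\), which proves \eqref{eq.force}.

\step{3}{Stochastic domination}
Define two probability measures on interior vectors \(u\) by
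\begin{align*}
\hat P&\propto\exp\bigl(\beta\cW(u,y)\bigr)&&\text{on }\{k-A^2\le u_k\le k+A\text{ for all }k\},\\
\hat Q&\propto\exp\Bigl(\beta\cW(u,z)+\frac{\beta C_1A}{R}\sum_ku_k\Bigr)&&\text{on }\{T_+(k-A)\le u_k\le T_+(k+A^2)\text{ for all }k\}.
\end{align*}
By regularity and \eqref{eq.TVfact}, \(\dTV(P,\hat P)\le CA^{-6}\).

The support of \(\hat Q\) has mass at least \(1-A^{-6}\) under \((T_+)_*Q\). On it, Lemma~\ref{lem.change} shows that \((T_+)_*Q\) has density proportional to \(\exp(\beta\cW(u,z)+O(A^{-6}))\). Indeed, \(\Phi\) is constant on \((-r-\ell,r+\ell)\), which contains all the \(u_k\). The linear term in \(\hat Q\) has oscillation at most \(CA^3r/R\le CA^{-7}\). Hence \(\dTV((T_+)_*Q,\hat Q)\le CA^{-6}\).

Now \(T_+(k-A)\ge k-A^2\), \(T_+(k+A^2)\ge k+A\) and \(z_{\pm(r+1)}\ge y_{\pm(r+1)}\). With \eqref{eq.force}, these are the hypotheses of Lemma~\ref{lem.monotone} for \(\hat P\) and \(\hat Q\). We obtain a coupling of \(x\) and \(x'\) in which \(x\le T_+x'\) with probability at least \(1-CA^{-6}\). Reflecting both the line and the indices gives a second coupling, in which \(x\ge T_-x'\) with probability at least \(1-CA^{-6}\).

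\step{4}{Combining the two couplings}
Let \(\Pi\) be the projection of \(\R\) onto \([-3A,3A]\). For \(|k|\le L_1\), let
\[
D_k=\Pi(x_k'+s_0-k)-\Pi(x_k-k),
\]
so that \(|D_k|\le6A\). By \eqref{eq.center}, the second coupling gives \(\EE D_k\le CA^{-5}\), and this expectation does not depend on the coupling. In the first coupling, \eqref{eq.center} gives \(\EE(D_k)_-\le CA^{-5}\). Thus \(\EE|D_k|=\EE D_k+2\EE(D_k)_-\le CA^{-5}\) in the first coupling. On \(\Omega\), we have \(D_k=x_k'+s_0-x_k\).
\end{proof}

\subsection{Making the points equal}

\begin{proof}[Proof of Proposition~\ref{prop.compare}]
Use the coupling of Lemma~\ref{lem.close}. Include the exteriors in \(x\) and \(x'\), and set \(\tilde x=x'+s_0\) and \(\delta_k=|x_k-\tilde x_k|\). On \(\Omega\), both \(x_k\) and \(\tilde x_k\) are within \(3A\) of \(k\), for all \(|k|\le R\).

\step{1}{Choice of a window}
On \(\Omega\), the two vectors have \(O(L_0)\) points in \([-3L_0,3L_0]\). Averaging over \(u\in[L_0,2L_0]\), we find a deterministic \(u\) such that, except with probability \(C/A\), no point of \(x\) or \(\tilde x\) is within \(1/A\) of \(\pm u\). By Lemma~\ref{lem.close} and Markov's inequality, except with probability \(CA^{-3}\) we also have \(\delta_k<1/A\) whenever \(\bigl||k|-u\bigr|\le3A\).

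Let \(\Omega'\subset\Omega\) be the event on which both properties hold, and let \(\mathcal J=[-u,u]\). Then \(\PP(\Omega')\ge1-C/A\). On \(\Omega'\), the points \(x_k\) and \(\tilde x_k\) are either both in \(\mathcal J\) or both on the same side of it. In the second case, their distances to \(\mathcal J\) are at least \(\rho_k=\max\bigl(1/A,\bigl||k|-u\bigr|-3A\bigr)\).

\step{2}{Comparison of the conditional laws}
Consider the law of the points of \(x\) in \(\mathcal J\) given its labeled points outside \(\mathcal J\), and the analogous conditional law for \(\tilde x\). On \(\Omega'\), both are laws of vectors \((t_k)\) with the same index set. On the set \(D\) where all \(|t_k-k|\le3A\), regularity shows that the logarithm of the ratio of their densities is \(\beta\sum_kV(t_k)+O(A^{-6})\) plus a constant, where
\[
V(t)=\sum_{k:\,x_k\notin\mathcal J}\log\frac{t-x_k}{t-\tilde x_k}-b(t)+b(t-s_0).
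\]
Since \(|b''|\le C/R\) on \([-R/2,R/2]\),
\[
\int_{\mathcal J}|V'|\le\sum_{|k|\le R}\delta_k\min\Bigl(\frac1{\rho_k},\frac{4L_0}{\rho_k^2}\Bigr)+\frac{CAL_0}{R}.
\]
We have \(\sum_k1/\rho_k\le CA^2\). By Lemma~\ref{lem.close}, the terms with \(|k|\le L_1\) therefore have total expectation at most \(CA^{-3}\) on \(\Omega'\). The remaining terms add up to at most \(CAL_0/L_1=CA^{-3}\). By \eqref{eq.osc}, the oscillation of \(\sum_kV(t_k)\) on \(D\) has expectation at most \(CA^{-2}\) on \(\Omega'\).

The mass that each conditional law gives to \(D^c\) has expectation at most \(A^{-6}\). Hence, by \eqref{eq.TVfact}, the total variation distance between the two conditional laws has expectation at most \(C/A\). By convexity, this bounds the distance between the laws of the two point processes in \(\mathcal J\).
\end{proof}

\section{Regularity of the Gaussian \texorpdfstring{\(\beta\)}{beta}-ensemble}\label{sec.GbE}

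Fix \(e\in(-2,0]\), write \(X=X_{n,e}\), and let \(\sigma=1/(n\varrho(e))\), so that \(\sigma N\) is comparable to \(e+2\). Suppose that \(R\le c_0N\), where \(c_0>0\) is a small constant. Let \(\phi\) be the inverse of \(t\mapsto n\int_e^t\varrho\). Since \(\phi'=1/(n\varrho\circ\phi)\), we may choose \(c_0\) so that, on \([-4R,4R]\),
\begin{equation}\label{eq.phi}
\frac\sigma2\le\phi'\le2\sigma,\qquad|\phi''|\le\frac{C\sigma}R,\qquad|\phi'''|\le\frac{C\sigma}{R^2},
\qquad\text{and}\qquad8\sigma R\le\min\Bigl(\frac{e+2}2,\tilde\eta\Bigr).
\end{equation}

\begin{lemma}\label{lem.count}
For \(-2R\le s<t\le2R\) and \(q\ge1\), the variable \(\#(X\cap(s,t])-(t-s)\) has \(L^q\) norm at most \(C_q\log(2+t-s)\).
\end{lemma}

\begin{proof}
Let \(p=\phi(s)\), \(p'=\phi(t)\) and \(h=\max(p'-p,\sigma)\). Almost surely, the variable equals \(\frac1\pi\Im\int G(z)\dd z\) along the polygonal path through \(p\), \(p+ih\), \(p'+ih\) and \(p'\). By \eqref{eq.BMP}, the part of the path with \(\Im z\ge\sigma\) contributes at most \(C_q\log(2+t-s)\) in \(L^q\).

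The segment from \(p\) to \(p+i\sigma\) contributes \(\frac1\pi\int\arctan(1/u)\dd\omega(\alpha)\), where \(u=(\alpha-p)/\sigma\). Now
\[
\Bigl|\arctan\frac1u-\frac u{1+u^2}\Bigr|\le\frac C{1+u^2},
\qquad
\sigma G(p+i\sigma)=\int\frac{u+i}{1+u^2}\dd\omega .
\]
This contribution is therefore at most \(C\sigma|G(p+i\sigma)|+Cn\int\varrho(\alpha)(1+u^2)^{-1}\dd\alpha\) in absolute value. The first term is bounded in \(L^q\) by \eqref{eq.BMP}. The second is bounded because \(\varrho(\alpha)\le C\sqrt{e+2+\sigma|u|}\le C\varrho(e)\sqrt{1+|u|}\). The segment above \(p'\) is treated in the same way.
\end{proof}

\begin{proposition}\label{prop.regular}
Label the points of \(X\) in increasing order, so that \(X_{-2R}\) is the first point to the right of \(-2R\). For large \(R\), with probability at least \(1-A^{-12}\),
\begin{equation}\label{eq.rigid}
|X_k-k|\le A/10\qquad\text{for all }|k|\le3R/2 .
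\end{equation}
Moreover, for each integer \(|j|\le A/2\) there is a \(\sigma\)-algebra \(\sG_j\) with the following property. With probability at least \(1-2A^{-6}\), the law of \((X_{j+k})_{|k|\le r}\) given \(\sG_j\) is regular with exterior \((X_{j+k})_{r<|k|\le R}\).
\end{proposition}

\begin{proof}
Let \(\rho=\sigma R/4\), and let \(Y\) be the average of \(|\Im z|\,|G(z)|\) over the circle \(|z-e|=\rho\). By \eqref{eq.BMP}, all moments of \(Y\) are bounded. Let \(\Omega_0\) be the event that \(Y\le A\) and that \eqref{eq.rigid} holds. Apply Lemma~\ref{lem.count} with \(s=-2R\), all integers \(t\) in its range, and \(q\) large. Markov's inequality and a union bound give \(\PP(\Omega_0)\ge1-A^{-12}\).

\step{1}{Conditioning}
Put \(x_k=X_{j+k}\). Let \(i_0\) be the index of the point \(\alpha_{i_0}\) that corresponds to \(x_0\), and let \(\sG_j\) be generated by \(i_0\) and the \(\alpha_i\) with \(|i-i_0|>r\). The event \(\{i_0=i\}\) depends only on two points whose indices are more than \(r\) away from \(i\). The conditional density of the remaining points is therefore obtained by freezing the others in \eqref{eq.GbE}. On \([-2,2]\), the function \(t^2/4-\int\log|t-s|\varrho(s)\dd s\) is constant. So as long as the free points lie in this interval, their density is proportional to
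\begin{equation}\label{eq.energy}
\exp\Bigl(\frac\beta2\iint_{s\ne t}\log|s-t|\dd\omega\dd\omega\Bigr).
\end{equation}

\step{2}{The field of the distant points}
Split \(\omega=\phi_*\nu_x+\omega_1\), and correspondingly \(G=G_0+G_1\). The measure \(\omega_1\) is \(\sG_j\)-measurable. On \(\Omega_0\), it vanishes on \([e-\sigma R/3,e+\sigma R/3]\), and an integration by parts gives \(|G_0(z)|\le CA/|\Im z|\).

On the circle \(|z-e|=\rho\) we have \(|(z-e)^2-\rho^2|=2\rho|\Im z|\). Cauchy's formula for \(((z-e)^2-\rho^2)G_1(z)\) thus gives, on \(\Omega_0\),
\begin{equation}\label{eq.far}
|G_1(t)|\le\frac{CA}{\sigma R}\qquad\text{for }|t-e|\le\rho/2 .
\end{equation}
Let \(\Omega_1\in\sG_j\) be the event that \eqref{eq.far} holds and that \(|x_k-k|\le A\) for all exterior \(k\). Then \(\Omega_0\subset\Omega_1\).

\step{3}{Unfolding}
Work on \(\Omega_1\), with the interior vector ranging over \(\sB(A^2)\). Set
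\[
g(s,t)=\log\frac{\phi(s)-\phi(t)}{s-t},
\qquad
U(t)=\int\log|\phi(t)-s|\dd\omega_1(s).
\]
By \eqref{eq.energy}, and including the Jacobian, the logarithm of the conditional density of \((x_k)_{|k|\le r}\) is a constant plus
\[
\beta\cW(x)+\frac\beta2\iint g\dd\nu_x\dd\nu_x+\sum_{|k|\le r}\Bigl(\beta U(x_k)+\Bigl(1-\frac\beta2\Bigr)\log\phi'(x_k)\Bigr).
\]
By \eqref{eq.phi} and \eqref{eq.far}, the summand has derivative \(O(A/R)\) on \([-2r,2r]\). By \eqref{eq.osc}, the sum has oscillation \(O(A^3r/R)=O(A^{-7})\).

Next, \eqref{eq.phi} gives \(|\partial_s\partial_tg|\le CR^{-2}\). Split \(\nu_x\) into its interior and exterior parts. Their distribution functions are \(O(A^2)\) and \(O(A)\), and are supported in \([-2r,2r]\) and \([-2R,2R]\) respectively. The terms of the double integral that involve the interior part are therefore \(O(A^4r^2/R^2+A^3r/R)=O(A^{-7})\). This proves condition \textit{ii}) of Definition~\ref{def.regular} on \(\Omega_1\).

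Condition \textit{i}) holds when \(\PP(\Omega_0^c\mid\sG_j)\le A^{-6}\). By Markov's inequality, this fails with probability at most \(A^{-6}\).
\end{proof}

We also record rough Weyl laws for the two operators. Label the eigenvalues of \(\cS\) by the nonzero integers, with \(\dots<\lambda_{-1}<0\le\lambda_1<\cdots\).

\begin{corollary}\label{cor.weyl}
Almost surely, \(\lambda_k=2\pi k+O(|k|^{1/8})\) and \(\frac43\langle\Lambda_j\rangle^{3/2}=2\pi j+O(j^{1/8})\), with random implied constants.
\end{corollary}

\begin{proof}
By \eqref{eq.limits} and Fatou's lemma, Lemma~\ref{lem.count} passes to both limits. For \(\sine\) it then holds on every interval, and the first claim follows from the Borel--Cantelli lemma.

For the second, let \(\mathsf N(t)\) count the \(j\) with \(\frac2{3\pi}\langle\Lambda_j\rangle^{3/2}\le t\). Taking \(\frac2{3\pi}E^{3/2}=t\), we see that \(\mathsf N(t')-\mathsf N(t)-(t'-t)\) has \(L^q\) norm at most \(C_q\log t\) when \(t_0\le t\le t'\le(1+c)t\). Adding \(O(\log t)\) such increments bounds the \(L^q\) norm of \(\mathsf N(t)-\mathsf N(t_0)-(t-t_0)\) by \(C_q\log^2t\). Since \(\mathsf N(t_0)\) is finite, the Borel--Cantelli lemma applies again.
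\end{proof}

\section{Convergence in total variation}\label{sec.TV}

\subsection{Removing the translation}

\begin{proof}[Proof of Theorem~\ref{thm.finite}]
Let \(X\) and \(X'\) be two processes of the form \(X_{n,e}\), with possibly different parameters, both satisfying \(R\le c_0N\). We will show that
\begin{equation}\label{eq.two}
d_{L_0}(X,X')\le CA^{-c}.
\end{equation}
The theorem follows by taking \(R=\lfloor c_0N\rfloor\), \(20\varepsilon<\delta\) and \(X'=X_{n',0}\), and letting \(n'\to\infty\) in \eqref{eq.limits}. Fix a measurable set \(D\) of configurations that depends only on the points in \((-L_0,L_0)\).

\step{1}{A reference function}
Fix a regular measure \(Q\), with exterior \(y'\); one exists by Proposition~\ref{prop.regular}. Let \(i_1=\lfloor\log_2A\rfloor\) and
\[
\psi(t)=\frac1{i_1}\sum_{i=1}^{i_1}\zeta\Bigl(\frac t{2^iL_0}\Bigr).
\]
This function equals \(1\) on \([-2L_0,2L_0]\) and satisfies the hypotheses of Lemma~\ref{lem.entire}. For \(u\le u'\), scaling gives \(\bigl|\int\zeta(\cdot/u)\,\cL[\zeta(\cdot/u')]\bigr|\le Cu/u'\). Hence \(\cE(\psi)\le C/\log A\).

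For \(|s|\le10A\), the configurations \(T_sx\) and \(x+s\) agree in \((-L_0,L_0)\). Lemma~\ref{lem.entire} therefore gives an entire function \(f\), real on \(\R\), such that for \(|s|\le9A\) and \(t\in\R\),
\begin{equation}\label{eq.f}
f(s)=Q\bigl(\{x_k+s-\xi(y')\}\in D\bigr)+O(A^{-6}),
\qquad
|f(s+it)|\le Ce^{C_2t^2/\log A}.
\end{equation}
By Cauchy's estimate, \(|f'|\le C\) on \([-8A,8A]\).

\step{2}{Integer shifts}
Label \(X\) as in Proposition~\ref{prop.regular}, and let \(\xi_j=\sum_k\varpi_k(X_{j+k}-k)\). Let \(\Xi=\xi_0\) on the event \eqref{eq.rigid}, and \(\Xi=0\) otherwise, so that \(|\Xi|\le A/10\). On that event, \eqref{eq.weights} gives, for \(|j|\le A/2\),
\[
\xi_j-\xi_0=j\sum_k\varpi_k+\sum_k(\varpi_{k-j}-\varpi_k)(X_k-k)=j+O(A^{-9}).
\]
Whenever the conditional law given \(\sG_j\) is regular, Proposition~\ref{prop.compare} and \eqref{eq.f} show that \(\PP(X\in D\mid\sG_j)=f(\xi_j)+O(1/A)\). Taking expectations, we find that the entire function
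\[
h(s)=\EE f(\Xi+s)-\PP(X\in D)
\]
satisfies \(|h(j)|\le C/A\) for all integers \(|j|\le A/2\).

\step{3}{Interpolation}
Let \(d=\lfloor c_1\log A\rfloor\), where \(c_1>0\) is so small that \(2^d\le A^{1/2}\) and \(4C_2c_1\le\frac12\log2\). For an integer \(|j|\le A/5\) and \(s\in[0,1]\), Newton's interpolation formula reads
\[
h(j+s)=\sum_{i=0}^{d-1}\binom si\nabla^ih(j)+\binom sd h^{(d)}(s')
\]
for some \(s'\in[j,j+d]\), where \(\nabla\) is the forward difference. The binomial coefficients have absolute value at most \(1\), and \(|\nabla^ih(j)|\le C2^i/A\). By \eqref{eq.f} and Cauchy's estimate on a circle of radius \(2d\),
\[
|h^{(d)}(s')|\le C\,d!\,(2d)^{-d}e^{4C_2d^2/\log A}\le C2^{-d/2}.
\]
Therefore \(|h(s)|\le CA^{-c}\) for all real \(|s|\le A/10\).

\step{4}{Conclusion}
Define \(\Xi'\) from \(X'\) in the same way, and take \(X\) and \(X'\) independent. Step~3 with \(s=\Xi'\) gives \(\PP(X\in D)=\EE f(\Xi+\Xi')+O(A^{-c})\). Exchanging the two processes gives the same expression for \(\PP(X'\in D)\). The constants do not depend on \(D\), so \eqref{eq.two} follows.
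\end{proof}

\subsection{The optimal window}

\begin{proof}[Proof of Theorem~\ref{thm.TV}]
By Theorem~\ref{thm.PP}\,\textit{ii}), both spectral measures are obtained from their supports by attaching independent weights with the same law. This leaves total variation distances unchanged, so it suffices to consider the point processes. Part \textit{i}) follows from Theorem~\ref{thm.finite} with \(e=-2+En^{-2/3}\), by letting \(n\to\infty\) in \eqref{eq.limits}.

\step{1}{The upper bound without unfolding}
Since \(d_L\) is nondecreasing in \(L\) and at most \(1\), it suffices to prove \textit{ii}) for \(E^{1/2}\le L\le E^{3/4}\). By \textit{i}), we may replace the spectrum of \(\cA_E\) by \(\tau_E^{-1}(\sine)\), at a cost of \(E^{-c}\). Set \(h=L^2/M\) and
\[
\psi(t)=\zeta(t/L)\Bigl(t-\frac{\tau_E(2\pi t)}{2\pi}\Bigr).
\]
Then \(\|\psi^{(j)}\|_\infty\le ChL^{-j}\) for \(j\le3\), and so \(\cE(\psi)\le Ch^2\) by dilation invariance. Take \(\varepsilon=1/500\) and \(R=\lfloor L^{11/10}\rfloor\). Then \(\ell\le L\le r/4\), so Lemma~\ref{lem.entire} applies. Cauchy's estimate on circles of radius \(\min(1/h,A)\) gives \(|f(1)-f(0)|\le C(h+1/A)\). Hence
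\[
\dTV\bigl((T_1)_*Q,Q\bigr)\le C(h+1/A)
\]
for every regular \(Q\). Near the window \(|t|<L/2\pi\), the map \(T_1\) is \(t\mapsto\tau_E^{-1}(2\pi t)/2\pi\). We average over the conditional laws of \(X_{n,0}\) from Proposition~\ref{prop.regular} and let \(n\to\infty\). This gives \(d_L(\tau_E^{-1}(\sine),\sine)\le C(h+1/A)\), which proves \textit{ii}).

\step{2}{The lower bound}
Let \(L=tE^{3/4}\) with \(t>0\) fixed. Choose a smooth \(\varphi\) supported in \((-1,1)\) with \(\int s\varphi(s)\dd s=8\pi\), and put \(\varphi_1(s)=s^2\varphi'(s)\). Since \(\tau_E^{-1}(\lambda)=\lambda-\lambda^2/6M+O(|\lambda|^3/M^2)\), and since only \(O(L)\) points contribute,
\[
\sum_k\varphi\Bigl(\frac{\tau_E^{-1}(\lambda_k)}L\Bigr)
=\sum_k\varphi\Bigl(\frac{\lambda_k}L\Bigr)-\frac L{6M}\sum_k\varphi_1\Bigl(\frac{\lambda_k}L\Bigr)+o(1).
\]
By Lebl\'e's theorem, the second term, with its sign, converges in probability to \(-\frac{t^2}{16\pi}\int\varphi_1=t^2\). The first converges, after centering, to a Gaussian variable \(Z\) whose law does not depend on \(t\). By \textit{i}), the same centered statistic of the spectrum of \(\cA_E\) thus converges in law to \(Z+t^2\). Hence
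\[
\liminf_{E\to\infty}d_{tE^{3/4}}(\mu_E,\mu)\ge\dTV(Z,Z+t^2).
\]
The right side is positive and tends to \(1\) as \(t\to\infty\). With \textit{ii}) and the monotonicity in \(L\), this proves \textit{iii}).
\end{proof}

\section{Norm resolvent convergence}\label{sec.resolvent}

Label the eigenvalues of \(\cA_E\) like those of \(\cS\), so that they are \(\lambda_k^E\) for \(k\ge-n_E\), \(k\ne0\), where \(n_E\) is the number of negative ones. By stationarity, \(0\) is almost surely not an eigenvalue of \(\cS\). By Theorem~\ref{thm.TV}, with probability tending to one it is not an eigenvalue of \(\cA_E\) either, and we work on this event. Let \(\mathbf e_k^E\) and \(\mathbf e_k\) be the normalized eigenfunctions described in Section~\ref{sec.survey}, and define the isometry by
\[
U_E\mathbf e_k^E=\mathbf e_k\qquad\text{for }k\ge-n_E,\ k\ne0 .
\]

By Theorem~\ref{thm.TV}\,\textit{i}), we can couple \((\tau_E)_*\mu_E\) and \(\mu\) so that they agree on \((-M^{4/5},M^{4/5})\) with probability at least \(1-E^{-c}\). We extend this to a coupling of the operators by sampling each driving Brownian motion from its conditional law. Since \(\tau_E\) is increasing and fixes \(0\), with probability tending to one we have
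\begin{equation}\label{eq.match}
\tau_E(\lambda_k^E)=\lambda_k\quad\text{and}\quad\mu_E(\{\lambda_k^E\})=\mu(\{\lambda_k\})\qquad\text{for all }0<|k|<M^{3/4}.
\end{equation}

\subsection{The sharp constants}

\begin{proof}[Proof of Theorem~\ref{thm.main}\,\textit{i}) and of \eqref{eq.lower}]
Put \(1/\lambda_k^E=0\) for \(k<-n_E\), and let \(D_k=M(1/\lambda_k^E-1/\lambda_k)\). The operator \(U_E\cA_E^{-1}U_E^*-\cS^{-1}\) is diagonal in the basis \((\mathbf e_k)\), with eigenvalues \(D_k/M\).

\step{1}{Estimates that hold in every coupling}
Let \(t_k=\tau_E(\lambda_k^E)\). By Corollary~\ref{cor.weyl},
\[
2\pi n_E=M+O(M^{1/8}),\qquad t_k=2\pi k+O\bigl((M+|k|)^{1/8}\bigr),\qquad\lambda_k=2\pi k+O(|k|^{1/8}).
\]
The implied constants are random, but their laws do not depend on \(E\). To prove limits in probability, we may therefore assume that they are bounded.

For \(k<-n_E\) we have \(D_k=M/|\lambda_k|\). For \(k\ge-n_E\), inverting \(\tau_E\) gives
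\begin{equation}\label{eq.Dk}
D_k=\Delta_0\Bigl(\frac{t_k}M\Bigr)+M\Bigl(\frac1{t_k}-\frac1{\lambda_k}\Bigr),
\qquad
\Delta_0(s)=\frac2{3(\langle1+s\rangle^{2/3}-1)}-\frac1s .
\end{equation}
The function \(\Delta_0\) is continuous on \(\R\). Substituting \(s=v^3-1\) shows that it equals \(\Delta\) on \([-1,\infty)\), where it lies in \((0,\frac13]\) and is \(O(s^{-2/3})\) at infinity. The second term in \eqref{eq.Dk} is \(O(M^{-3/8})\) for \(M^{3/4}\le|k|\le M\), and it is \(O(M^{-7/8}(k/M)^{-15/8})\) for \(k>M\).

Thus, for \(|k|\ge M^{3/4}\), we have \(|D_k|\le C(1+|k|/M)^{-2/3}\). Moreover \(D_k\to\Delta(s)\) whenever \(2\pi k/M\to s\notin\{-1,0\}\). For \(\frac32<p<\infty\), dominated convergence gives the first of the limits
\begin{equation}\label{eq.riemann}
\frac1M\sum_{|k|\ge M^{3/4}}|D_k|^p\to\frac1{2\pi}\int\Delta^p=c_p^p,
\qquad
\sup_{|k|\ge M^{3/4}}|D_k|\to1=c_\infty .
\end{equation}
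The second holds because the supremum over \(k<-n_E\) is \(M/|\lambda_{-n_E-1}|\to1\), while the other terms are at most \(\frac13+o(1)\).

\step{2}{The lower bound}
For any isometry \(V_E\), the nonzero eigenvalues of \(V_E\cA_E^{-1}V_E^*\) are those of \(\cA_E^{-1}\). Mirsky's inequality gives \(M\|V_E\cA_E^{-1}V_E^*-\cS^{-1}\|_p\ge\|(D_k)\|_{\ell^p}\). So \eqref{eq.lower} follows from \eqref{eq.riemann}.

\step{3}{The upper bound}
In our coupling, \eqref{eq.match} makes the second term in \eqref{eq.Dk} vanish for \(|k|<M^{3/4}\). These \(O(M^{3/4})\) indices then have \(|D_k|\le\frac13\), so including them does not change either limit in \eqref{eq.riemann}. This proves the limit in \textit{i}).

Finally, \(|\lambda|/|\lambda-z|\le|z/\Im z|\) for real \(\lambda\), and
\[
\frac1{\lambda'-z}-\frac1{\lambda-z}=\frac{\lambda'}{\lambda'-z}\,\frac{\lambda}{\lambda-z}\Bigl(\frac1{\lambda'}-\frac1\lambda\Bigr).
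\]
Applying this to each eigenvalue, with \(\lambda'=\infty\) when \(k<-n_E\), gives the bound for the resolvents.
\end{proof}

\subsection{Compatibility with the convergence of canonical systems}

\begin{proof}[Proof of Theorem~\ref{thm.main}\,\textit{ii})]
By \eqref{eq.match}, \(\mu_E\to\mu\) vaguely in probability. Write \(Z_E=(H_E,\TM_E,m_E)\) and \(Z=(H,\TM,m)\).

\step{1}{The spectral measure determines the sine system}
Suppose that two realizations \(H\) and \(H'\) have the same spectral measure. After exchanging them if necessary, their Weyl--Titchmarsh functions satisfy \(m'=m+a+bz\) with \(b\ge0\). Both matrices are continuous on \([0,1)\), have determinant \(\frac14\), and equal \(\frac12I_2\) at \(0\).

We apply de Branges's theorem. Since \(H'\) has no initial interval of rank one, \(b=0\). Hence \(H'\) is a time change of \(G^{\mathsf T}HG\), with \(G\) as in Section~\ref{sec.survey}. Comparing determinants shows that the time change is the identity. Comparing values at \(0\) then gives \(a=0\), so \(H'=H\).

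The Borel map from the path \(\mathcal B\) to \(\mu\) is thus injective on a set of full measure. By the Lusin--Souslin theorem, \(Z\) is almost surely a Borel function of \(\mu\).

\step{2}{From convergence in law to convergence in probability}
Let \(g\) be bounded and continuous, and let \(\delta>0\). By Step~1, there is a bounded continuous \(h\) with \(\EE|g(Z)-h(\mu)|<\delta\). The joint convergence in Theorem~\ref{thm.PP}\,\textit{i}) gives \(\EE|g(Z_E)-h(\mu_E)|<\delta\) for large \(E\). In our coupling, \(h(\mu_E)\to h(\mu)\) in \(L^1\). Hence \(g(Z_E)\to g(Z)\) in \(L^1\). Taking for \(g\) the truncated distances to the points of a countable dense set shows that \(Z_E\to Z\) in probability.

\step{3}{Action of the isometry on test functions}
By passing to subsequences, we may assume that \(Z_E\to Z\) almost surely and that \eqref{eq.match} eventually holds. For fixed \(k\), the eigenvalue \(\lambda_k^E\) tends to \(\lambda_k\), and the two weights are eventually equal. The convergence of the transfer matrices then gives \(\mathbf e_k^E\to\mathbf e_k\) uniformly on the support of \(\varphi\). Since \(H_E\to H\) vaguely and these matrices are positive semidefinite,
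\[
\int\mathbf e_k^*H\,U_E\varphi=\int(\mathbf e_k^E)^*H_E\varphi\to\int\mathbf e_k^*H\varphi
\qquad\text{and}\qquad
\|U_E\varphi\|_H^2=\int\varphi^*H_E\varphi\to\|\varphi\|_H^2 .
\]
The \(\mathbf e_k\) form an orthonormal basis of \(L^2_H\). So \(U_E\varphi\to\varphi\) weakly and the norms converge, which gives convergence in \(L^2_H\).
\end{proof}

\end{document}
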